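# A short proof that ℓ₁-preduals contain the spaces $W_\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casini, Miglierina and Piasecki proved that an $\ell_1$-predual $X$ contains an isometric copy of the hyperplane $W_\alpha$ of $c$ whenever $\|\alpha\|<r^*(X)$, that this threshold is sharp, and that suitable copies are $(1+\varepsilon)$-complemented. We give a short, self-contained proof. One recursion produces an operator $c\to X$, and the embeddings are restrictions of it. No structure theory of $L_1$-preduals is used.

## 1. Introduction

All spaces are real. Let $c$ be the space of convergent sequences with the supremum norm. For $\alpha\in B_{\ell_1}$, put

$$W_\alpha=\Big\{w\in c:\ \lim w=\sum_i\alpha_i\,w(i)\Big\}.$$

If $X^*=\ell_1$ isometrically, with standard basis $(e_n^*)$, put

$$r^*(X)=\sup\big\{\|g\|:\ g\text{ is a weak}^*\text{ cluster point of }\operatorname{ext}B_{X^*}=\{\pm e_n^*\}\big\}.$$

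The following is the main result of [1] (Theorem 6.2, Corollary 6.3, Theorem 7.1 and Remark 7.3 there).

**Theorem.** *Let $X^*=\ell_1$. Then*

$$r^*(X)=\sup\{\|\alpha\|:\ \alpha\in B_{\ell_1},\ W_\alpha\text{ embeds isometrically in }X\}.$$

*More precisely:*

* **(a)** *If $\|\alpha\|<r^*(X)$, then $X$ contains a complemented isometric copy of $W_\alpha$.*
* **(b)** *For every $\varepsilon>0$, $X$ contains a $(1+\varepsilon)$-complemented isometric copy of $W_{(r,0,0,\dots)}$, where $r=r^*(X)/(1+\varepsilon)$.*
* **(c)** *If $X$ contains an isometric copy of $W_\alpha$, then $\|\alpha\|\le r^*(X)$.*

### Previous work

Zippin proved that every separable infinite-dimensional $L_1$-predual contains a 1-complemented isometric copy of $c_0$ [9]. He later showed that it contains $c$ or an $\ell_1$-predual hyperplane of $c$ [10]. The only proof of the Theorem that I know is the one in [1], which refines [10]. It uses:

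1. the representation of $X$ as the closure of an increasing union of spaces $\ell_\infty^n$, with a prescribed first vector [5, 7];
2. the fact that the associated coordinate functionals and their negatives form a weak\* dense subset of $\operatorname{ext}B_{X^*}$ [1, Lemma 2.1];
3. Zippin's lemma on subsequences of the associated basis [10], followed by a computation identifying the resulting subspace with a hyperplane of $c$;
4. embeddings between different spaces $W_\alpha$ [1, Proposition 5.6 and Theorem 5.9];
5. the duality $W_\alpha^*=\ell_1$ and an extension lemma for extreme functionals [1, Lemma 3.1].

### What is new

The proof below uses none of these five results. Its only tools are the Hahn–Banach theorem and weak\* compactness. The easy half of the principle of local reflexivity is needed, and it is proved in Section 2. Parts (a) and (b) follow in a few lines from the following extension statement.

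**Proposition.** *Let $X^*=\ell_1$. Suppose that $e_n^*\to g$ weak\* along an infinite set $M\subset\mathbb N$, and let $0<r<\|g\|$. Then there are $n_1<n_2<\cdots$ in $M$ and a linear map $J:c\to X$ such that, for all $w\in c$,*

$$e_{n_j}^*(Jw)=w(j)\quad(j\ge1),\qquad\qquad \|Jw\|\le\max\Big\{\|w\|,\ \frac{|\lim w|}{r}\Big\}.$$

To construct $J$, we repeatedly overwrite finitely many coordinates in $X^{**}=\ell_\infty$, return to $X$ by local reflexivity, and rescale. Gasparis used this device to build weak\* continuous projections and to reprove Zippin's $c_0$ theorem [2, Proposition 3.3]. The iteration is also in the spirit of the Ando–Choi–Effros lifting theorem [3, Section II.2].

Gasparis's general projection theorem requires the closed span of the chosen extreme points to be weak\* closed. That can fail here, because $g$ need not lie in this span. We handle $g$ by letting its values drift during the recursion and correcting them once, at the end, with one spare scalar parameter.

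## 2. Preliminaries

We regard $X$ as a subspace of $X^{**}$, and write $f(u)$ for the pairing of $f\in X^*$ with $u\in X^{**}$. When $X^*=\ell_1$, this means that $X\subset\ell_\infty$, $\ x(n)=e_n^*(x)$ and $f(u)=\sum_n f_n\,u(n)$.

In this case $X$ is separable, so $B_{X^*}$ is weak\* compact and metrizable. Hence the cluster points defining $r^*(X)$ are, up to sign, the weak\* limits of subsequences of $(e_n^*)$. In particular,

$$\limsup_n|x(n)|\le r^*(X)\,\|x\|\qquad(x\in X).\tag{1}$$

The next lemma is part of the classical principle of local reflexivity [4, 6]; see [8] for another elementary proof.

**Lemma.** *Let $X$ be any Banach space, $E\subset X^{**}$ a finite-dimensional subspace, $F\subset X^*$ a finite set, and $\lambda>1$. There is a linear map $\Phi:E\to X$ with $\|\Phi\|\le\lambda$ such that*

$$\Phi u=u\quad(u\in E\cap X),\qquad\qquad f(\Phi u)=f(u)\quad(u\in E,\ f\in F).$$

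*Proof.* Let $\mathcal A(F)$ be the convex set of linear maps $E\to X$ satisfying the two displayed conditions. It is nonempty for every finite $F$. Indeed, by linear algebra each $u\in X^{**}$ agrees on $F$ with some element of $X$, and we make such a choice for each vector in a basis of a complement of $E\cap X$ in $E$.

Choose $u_1,\dots,u_m\in E$ of norm less than $\lambda$ whose convex hull contains $B_E$. It suffices to find $\Phi\in\mathcal A(F)$ with $\max_i\|\Phi u_i\|<\lambda$.

If there is none, separate the convex set $\{(\Phi u_i)_{i\le m}:\Phi\in\mathcal A(F)\}$ from the open ball of radius $\lambda$ in $X^m$, taken with the maximum norm. This gives $h_1,\dots,h_m\in X^*$ with

$$\sum_i\|h_i\|=1\qquad\text{and}\qquad\sum_ih_i(\Phi u_i)\ge\lambda\quad\text{for all }\Phi\in\mathcal A(F).$$

But for $\Phi\in\mathcal A(F\cup\{h_1,\dots,h_m\})$, the last sum equals $\sum_ih_i(u_i)<\lambda$. ∎

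## 3. Proof of the Proposition

Choose $x\in B_X$ with $s:=g(x)>r$, and put $\varepsilon_k=2^{-k}(s-r)/5$ for $k\ge0$. Let $Z$ be the space of pairs $z=(t,w)\in\mathbb R\times c$, with norm $\max\{|t|,\|w\|\}$. Define $T_0:Z\to X$ by $T_0z=tx$.

**Step 1: the recursion.** For $k\ge1$ we construct increasing indices $n_k\in M$ and finite-rank contractions $T_k:Z\to X$ such that, for all $z=(t,w)\in B_Z$,

$$(T_kz)(n_j)=(1-\varepsilon_k)\,w(j)\qquad(1\le j\le k),\tag{2}$$

$$|g(T_kz)-g(T_{k-1}z)|\le5\varepsilon_k,\tag{3}$$

$$\|T_kz-T_{k-1}z\|\le3\varepsilon_k+|w(k)-g(T_{k-1}z)|.\tag{4}$$

Suppose that $T=T_{k-1}$ has been constructed, and write $\varepsilon=\varepsilon_k$. Since $g\in\ell_1$ and $T$ has finite rank, we can choose $n_k\in M$, beyond the earlier indices, so that

$$|g_{n_k}|\le\varepsilon\qquad\text{and}\qquad|(Tz)(n_k)-g(Tz)|\le\varepsilon\quad(z\in B_Z).$$

Let $Sz\in\ell_\infty$ be the sequence $Tz$ with its entries at $n_1,\dots,n_k$ replaced by $w(1),\dots,w(k)$. Then $S:Z\to\ell_\infty$ is a linear contraction of finite rank. Apply the Lemma with

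$$E=S(Z)+T(Z),\qquad F=\{g,e_{n_1}^*,\dots,e_{n_k}^*\},\qquad\lambda=(1-\varepsilon)^{-1},$$

and set

$$T_k=(1-\varepsilon)\,\Phi S.$$

This is a finite-rank contraction into $X$, and it satisfies (2).

To check (3) and (4), fix $z\in B_Z$ and put $d=Sz-Tz$. This sequence is supported on $\{n_1,\dots,n_k\}$. For $j<k$ we have $|d(n_j)|\le\varepsilon_{k-1}=2\varepsilon$, by (2) for $T_{k-1}$. The remaining entry is $d(n_k)=w(k)-(Tz)(n_k)$, which has modulus at most $2$. By the choice of $n_k$,

$$|g(d)|\le2\varepsilon\|g\|+2|g_{n_k}|\le4\varepsilon,\qquad\qquad\|d\|\le2\varepsilon+|w(k)-g(Tz)|.$$

Since $\Phi$ fixes $Tz$,

$$T_kz-Tz=(1-\varepsilon)\,\Phi d-\varepsilon\,Tz.$$

Now (3) follows from $g(\Phi d)=g(d)$, and (4) follows from $(1-\varepsilon)\|\Phi d\|\le\|d\|$.

**Step 2: the choice of $t$.** By (3), the functionals $g\circ T_k$ converge in norm to some $\gamma\in Z^*$, and

$$\|\gamma-g\circ T_k\|\le5\varepsilon_k\qquad(k\ge0).\tag{5}$$

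For $k=0$ this says that $|\gamma(t,w)-st|\le(s-r)\|(t,w)\|$. Hence

$$|\gamma(t,w)|\ge r|t|\qquad\text{whenever }|t|\ge\|w\|.\tag{6}$$

In particular $\gamma(1,0)\ne0$. So for each $w\in c$ there is a unique pair $\widehat w=(t,w)$ with

$$\gamma(\widehat w)=\lim w.$$

The map $w\mapsto\widehat w$ is linear, and (6) gives

$$\|\widehat w\|\le\max\{\|w\|,\ |\lim w|/r\}.\tag{7}$$

**Step 3: the limit.** By (4), (5) and homogeneity,

$$\|T_k\widehat w-T_{k-1}\widehat w\|\le(3\varepsilon_k+5\varepsilon_{k-1})\,\|\widehat w\|+|w(k)-\lim w|.$$

The right-hand side is summable in $k$ when $w$ is eventually constant. Such sequences are dense in $c$, and the operators $w\mapsto T_k\widehat w$ are uniformly bounded by (7). Therefore

$$Jw=\lim_kT_k\widehat w$$

exists in $X$ for every $w\in c$. By (2), $(Jw)(n_j)=w(j)$ for all $j$. Since $\|Jw\|\le\|\widehat w\|$, the norm estimate follows from (7). ∎

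## 4. Proof of the Theorem

**(a)** Choose $r$ and a weak\* limit $g$ of a subsequence of $(e_n^*)$ with $\|\alpha\|<r<\|g\|$. Take $J$ from the Proposition. For $w\in W_\alpha$ we have $|\lim w|\le r\|w\|$, so

$$\|w\|=\sup_j|(Jw)(n_j)|\le\|Jw\|\le\|w\|.\tag{8}$$

Thus $J$ is an isometry on $W_\alpha$.

The contraction $R:X\to c$ given by $Rx=(x(n_j))_j$ satisfies $RJ=\mathrm{id}_c$. Hence $J(c)$ is complemented in $X$, and so is its closed hyperplane $J(W_\alpha)$.

**(b)** If $r^*(X)=0$, then $X\subset c_0$ by (1). No nonzero element of $c_0^*=\ell_1=X^*$ vanishes on $X$, so $X=c_0=W_0$.

Otherwise $0<r<r^*(X)$, and we apply the Proposition to a limit $g$ with $\|g\|>r$. By (8), $J$ is an isometry on

$$W=W_{(r,0,0,\dots)}=\{w\in c:\ \lim w=r\,w(1)\}.$$

As in [1, Theorem 7.1], we recover the first coordinate from $g$. Put

$$Qx=\big(g(x)/r,\ x(n_2),\ x(n_3),\ \dots\big)\qquad(x\in X).$$

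Since $x(n_j)\to g(x)$, the operator $Q$ maps $X$ into $W$, and $\|Q\|\le\|g\|/r\le1+\varepsilon$. For $w\in W$ we have $g(Jw)=\lim w=r\,w(1)$, so $QJw=w$. Thus $JQ$ is a projection of $X$ onto $J(W)$ of norm at most $1+\varepsilon$.

**(c)** Let $U:W_\alpha\to X$ be a linear isometry. We may assume that $\alpha\neq0$. Fix $N$ with $\sum_{i\le N}|\alpha_i|>0$, and put

$$b=\frac{\sum_{i\le N}|\alpha_i|}{1-\sum_{i>N}\alpha_i},\qquad\qquad a_k=\frac{\alpha_k}{1-\sum_{i>k}\alpha_i}\quad(k>N).$$

Since $\|\alpha\|\le1$, we have $0<b\le1$, $\ |a_k|\le1$ and $a_k\to0$. These numbers are chosen so that

$$w=(\operatorname{sgn}\alpha_1,\dots,\operatorname{sgn}\alpha_N,b,b,\dots),\qquad v_k=(\underbrace{0,\dots,0}_{k-1},1,a_k,a_k,\dots)$$

are unit vectors of $W_\alpha$. The $k$-th coordinate shows that $\|w+v_k\|\ge1+b$. Also $v_k\to0$ weakly, because $v_k$ is within $|a_k|$ of the $k$-th unit vector of $c_0$.

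Put $x=Uw$ and $y_k=Uv_k$, and fix $m$. Since $y_k\to0$ coordinatewise, we have $\max_{n\le m}|x(n)+y_k(n)|<1+b$ for large $k$. As $\|x+y_k\|\ge1+b$, it follows for such $k$ that

$$1+b\le\sup_{n>m}|x(n)+y_k(n)|\le1+\sup_{n>m}|x(n)|.$$

Letting $m\to\infty$ and using (1), we get $b\le r^*(X)$. Finally, $b\to\|\alpha\|$ as $N\to\infty$.

The formula for $r^*(X)$ follows from (b) and (c). ∎

## 5. Two by-products

**Copies of $c$.** The operator $J$ satisfies $\|w\|\le\|Jw\|\le\|w\|/r$ on all of $c$, and $JR$ is a projection onto $J(c)$ of norm at most $1/r$. So if $r^*(X)=1$, then $X$ contains almost isometric, almost 1-complemented copies of $c$. This recovers the implication (3)⇒(1) of [1, Theorem 8.5], and [1, Remark 8.6], without computing a Banach–Mazur distance.

**Arbitrary $L_1$-preduals.** *Part (c), and part (a) without complementation, hold for every infinite-dimensional $X$ with $X^*=L_1(\mu)$, separable or not.*

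Here $\operatorname{ext}B_{X^*}=\{\pm e_i^*:i\in\Gamma\}$, where the $e_i^*$ are the normalized indicators of the atoms of finite measure. We have $X^*=\ell_1(\Gamma)\oplus_1Y$ for some $Y$, so $X^{**}=\ell_\infty(\Gamma)\oplus_\infty Y^*$. Coordinates now refer to the first summands.

For (a), after a change of sign every weak\* neighbourhood of the cluster point $g$ contains infinitely many $e_i^*$. Moreover, $|g_i|\le\varepsilon$ for all but finitely many $i$. So a new index $n_k\in\Gamma$ can be chosen as in Step 1. The rest of Section 3 and the estimate (8) are unchanged.

For (c), the Krein–Milman theorem gives $\|y\|=\sup_i|y(i)|$ for $y\in X$. The argument above then shows that $\sup_{i\notin A}|x(i)|\ge b$ for every finite $A\subset\Gamma$. By weak\* compactness, there is a cluster point $g$ with $|g(x)|\ge b$, so again $b\le r^*(X)$.
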